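\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fpca}{\textsc{Fair-PCA}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\OPT}{OPT}

\title{Multi-Criteria Dimensionality Reduction:\\ Any Fixed Number of Groups, and Optimal Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-criteria dimensionality reduction asks for one $d$-dimensional subspace that serves $k$ groups at once. In \fpca{}, the subspace should maximize the smallest variance retained by a group. Tantipongpipat, Samadi, Singh, Morgenstern and Vempala solved this problem in polynomial time for two groups. For $k$ groups they matched the optimum using about $\sqrt{2k}$ extra dimensions.

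We improve both results. First, the problem can be solved in polynomial time for every fixed $k$, with $d$ part of the input. The exponent is $O(k)$, which is optimal under the Exponential Time Hypothesis. Second, for arbitrary $k$, only $O(k^{1/4})$ extra dimensions are needed, and no polynomial-time algorithm improves this by more than a constant factor unless $\mathrm{NP}=\mathrm{RP}$. More generally, for all $d$ and all large $k$, we determine the order of the number of extra dimensions needed to match the semi-definite relaxation, and of the logarithm of its integrality gap.
\end{abstract}

\section{Introduction}

Principal Component Analysis (PCA) selects the $d$-dimensional subspace that retains the most variance of a data set. When the data come from several populations, this subspace may describe one of them well and another badly. Samadi et al.~\cite{STMSV} observed this on real data and proposed optimizing for the worst-served population. Tantipongpipat et al.~\cite{TSSMV} placed their proposal in the following framework.

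\paragraph{Multi-criteria dimensionality reduction.}
A \emph{projector} is a symmetric matrix $P$ with $P^2=P$. Let $\G_d$ be the set of $n\times n$ projectors of rank $d\ge1$. Given symmetric matrices $B_1,\dots,B_k$ and a function $g:\R^k\to\R$, the problem is
\[
\OPT=\max_{P\in\G_d} g(F(P)),\qquad F(X):=\big(\ip{B_1}{X},\dots,\ip{B_k}{X}\big).
\]
If group $i$ has data matrix $A_i$ and $B_i=A_i^TA_i\succeq0$, then $\ip{B_i}{P}$ is the variance it retains. With such matrices, $g=\min$ gives \fpca{}, and we call $\min_i\ip{B_i}{X}$ the \emph{value} of $X$. The product gives Nash social welfare. The function $\min_i(y_i-\beta_i)$, for suitable constants $\beta_i$, gives marginal loss and reconstruction error. The semi-definite (SDP) relaxation replaces $\G_d$ by the matrices of trace at most $d$ in
\[
\F=\{X:0\preceq X\preceq I\}.
\]

It is shown in~\cite{TSSMV} that the relaxation is exact for two groups, and that for $k$ groups it has an optimal solution of rank at most $d+\lfloor\sqrt{2k+1/4}-3/2\rfloor$. The same paper raises the question of the complexity for constant $k\geq 3$, and answers it when $d$ is also constant. Two questions remain.

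\begin{quest}
Is the problem solvable in polynomial time for fixed $k\ge3$ and arbitrary $d$?
\end{quest}
\begin{quest}
For arbitrary $k$, how many extra dimensions does an efficient algorithm need to match $\OPT$?
\end{quest}

\paragraph{Summary of contributions.}
\begin{enumerate}
\item We give a deterministic polynomial-time algorithm for every fixed $k$.
\item We reduce the number of extra dimensions from $O(\sqrt k)$ to $O(k^{1/4})$, and further when $k\gg d^2$.
\item We prove matching integrality gaps and hardness results.
\end{enumerate}

\subsection{Summary of technical results}

Optimal solutions are in general irrational. As in~\cite{TSSMV}, solving the problem therefore means reaching accuracy $\epsilon$ in time polynomial in $\log(1/\epsilon)$. Our first result needs no concavity, monotonicity or semi-definiteness.

\begin{theorem}\label{thm:fixed}
Let $g$ be the minimum of at most $\ell$ polynomials of degree at most $\ell$. Suppose their coefficients and the entries of the $B_i$ are rationals of at most $L$ bits. For any $d\le n$ and $\epsilon\in(0,1)$, a deterministic algorithm finds $P\in\G_d$ with $g(F(P))\ge\OPT-\epsilon$ in $N^{O(k)}$ bit operations, where $N=n+k+\ell+L+\log(1/\epsilon)$.
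\end{theorem}

This covers all the criteria above, although $g$ must be given explicitly and not by an oracle. The exponent in~\cite{TSSMV} is $O(k+d^2)$. The exponent $O(k)$ cannot be improved.

\begin{theorem}\label{thm:eth}
Assume the Exponential Time Hypothesis (ETH). There is $c>0$ such that, for every large enough fixed $k$, no algorithm solves \fpca{} with $k$ groups in time $O(N^{ck})$, even for $d=1$.
\end{theorem}

We turn to arbitrary $k$. Put
\[
R=\min(d,\sqrt k),\qquad \Lambda=\log(ek/R^2)\ge1,
\]
and define $s=s(k,d)$ and $\psi=\psi(k,d)$ by the table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
Range & Extra dimensions $s$ & Loss $\psi$\\\hline
$k\le d^2$ & $k^{1/4}$ & $k^{1/4}/d$\\\hline
$k>d^2$ and $\Lambda\le d$ & $\sqrt{d\Lambda}$ & $\sqrt{\Lambda/d}$\\\hline
$\Lambda>d$ & $\Lambda/\log(e\Lambda/d)$ & $\Lambda/d$\\\hline
\end{tabular}
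\end{center}
In the first two rows, $s=d\psi=\sqrt{R\Lambda}$ and $\Lambda\le R$. In every row, $s=O(k^{1/4})$. Inequalities between vectors are coordinatewise.

\begin{theorem}\label{thm:round}
There is an absolute constant $C$ with the following property. Given $B_1,\dots,B_k\succeq0$ and $X\in\F$ with $\tr X\le d$, one can find in polynomial time a projector $P$ with
\[
F(P)\ge F(X)\qquad\text{and}\qquad \rank P\le\tr X+C\,s(k,d).
\]
The algorithm is deterministic if $\Lambda\le d$ and randomized otherwise. Rank at most $\tr X+Ck^{1/4}$ can always be achieved deterministically.
\end{theorem}

Hence $d+O(k^{1/4})$ dimensions suffice to match $\OPT$ for each of the criteria above. The $\sqrt{k}$ bound of~\cite{TSSMV} is tight for general SDPs, but the example showing this uses equality constraints. Our gain comes from the facts that $B_i\succeq0$ and that no group objects to more variance. We do not optimize $C$, and for small $k$ the earlier bound is better.

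When no extra dimension is allowed, we improve the ratio $1-O(\sqrt k/d)$ of~\cite{TSSMV}.

\begin{corollary}\label{cor:approx}
\fpca{} has a randomized polynomial-time approximation algorithm with ratio $e^{-O(\psi(k,d))}$, measured against the SDP optimum. For $k\le d^2$ the ratio is $1-O(k^{1/4}/d)$.
\end{corollary}

Both bounds are tight against the relaxation in the whole range.

\begin{theorem}\label{thm:gap}
There are $c,k_0>0$ such that for all $k\ge k_0$ and $d\ge1$:
\begin{enumerate}
\item[(a)] in some \fpca{} instance, no projector of rank at most $d+cs$ attains the SDP optimum;
\item[(b)] in some \fpca{} instance, $\OPT$ is less than $e^{-c\psi}$ times the SDP optimum.
\end{enumerate}
\end{theorem}

When $k$ and $d$ are polynomially related, the bounds are also tight for all efficient algorithms. We do not prove hardness outside this range.

\begin{theorem}\label{thm:hard}
There is $c>0$ with the following property. Fix a rational $\kappa>0$, and consider \fpca{} with $k=\lceil d^\kappa\rceil$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm finds a projector of rank at most $d+cs$ and value at least $(1-c\psi)\OPT$.
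\end{theorem}

\subsection{Techniques}

\paragraph{Partial coloring of eigenvalues.}
The extreme point argument of~\cite{TSSMV} keeps $F(X)$ fixed and stalls at $r\approx\sqrt{2k}$ fractional eigenvalues. Rounding these up can cost $r$ dimensions. We instead keep moving in the $r(r+1)/2$-dimensional space of symmetric matrices on the fractional eigenspace. A discrepancy walk there makes a constant fraction of the eigenvalues integral, at relative error $O(1/\sqrt r)$ for each group. Compensating for this error costs only $O(\sqrt r)=O(k^{1/4})$ in trace.

\paragraph{Projectors with few parameters.}
Up to an arbitrarily small error, every point of $F(\G_d)$ is attained by a spectral projector of a matrix pencil, corrected by $O(\sqrt k)$ eigenvectors from eigenspaces of dimension $O(\sqrt k)$. Such a projector has $O(k)$ real parameters. Its algebraic degree in them may be exponential, so we approximate it by a rational function of polynomial degree. The degree of this approximation does not depend on the spectral gap.

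\subsection{Organization}
Section~\ref{sec:round} proves Theorem~\ref{thm:round}, and Section~\ref{sec:app} applies it to fairness criteria. Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}. Section~\ref{sec:hard} contains the lower bounds.

\subsection{Related work}

\paragraph{Optimization.}
The rank bound of~\cite{TSSMV} extends those of Barvinok~\cite{Bar95} and Pataki~\cite{Pat}. Li and Xie~\cite{LX} generalize it to other spectral constraints and recover the same bound for \fpca{}. Our partial coloring follows Spencer~\cite{Spe} and Lovett and Meka~\cite{LM}. Its proof adapts the multiplicative weights walk of Levy, Ramadas and Rothvoss~\cite{LRR} from the cube to the operator norm ball. For very large $k$ we use Gaussian rounding in the manner of~\cite{LSTZ,SYZ}.

Systems of few quadratic equations were solved by Barvinok~\cite{Bar93} and by Grigoriev and Pasechnik~\cite{GP}. From the latter we take the idea of perturbing a pencil so that its kernels are small. Bounding the index of a Hessian by the number of constraints is classical; see Agrachev~\cite{Agr}. Our perturbation resembles Roth's rank-metric codes~\cite{Roth}, and our rational approximation adapts Newman's~\cite{New}. Tang et al.~\cite{TKLL} give a different tractable class of problems on $\G_d$, under a spectral gap condition.

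Amplifying the hardness of set splitting to a tight discrepancy bound is an idea of Charikar, Newman and Nikolov~\cite{CNN}, also used by Spielman and Zhang~\cite{SZ}. Theorem~\ref{thm:eth} follows the lower bound for $k$-SUM of P\u{a}tra\c{s}cu and Williams~\cite{PW}.

\paragraph{Fairness in machine learning.}
Samadi et al.~\cite{STMSV} used $k-1$ extra dimensions. Shen et al.~\cite{SDDB} give a fast solver for two groups. For reconstruction error, Song et al.~\cite{SVWZ} give a $(1+\epsilon)$-approximation in time exponential in $\poly(k,d,1/\epsilon)$, a bicriteria algorithm, and hardness of multiplicative approximation at rank $d$.

\section{Low-rank solutions}\label{sec:round}

As in the rounding procedures of~\cite{TSSMV}, we treat real arithmetic and eigendecompositions as exact in this section and the next. We write $\|\cdot\|$ for the operator norm. For $X\in\F$, let $\fr(X)$ be the number of eigenvalues in $(0,1)$. Throughout this section, $B_i\succeq0$.

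\begin{lemma}[\cite{TSSMV}]\label{lem:pataki}
Given $X\in\F$, one can find $X'\in\F$ with $F(X')=F(X)$, $\tr X'=\tr X$ and $\fr(X')\le2\sqrt k$.
\end{lemma}
\begin{proof}
Let $r=\fr(X)$. If $r(r+1)/2>k+1$, some nonzero symmetric matrix supported on the fractional eigenspace is orthogonal to $I,B_1,\dots,B_k$. Move along it until another eigenvalue reaches $0$ or $1$, and repeat. At the end $r^2\le2k+2\le4k$.
\end{proof}

\begin{lemma}\label{lem:partial}
Let $m\ge8$, and let $C_1,\dots,C_p$ be symmetric $m\times m$ matrices with $\|C_i\|_F\le1$. Put $\lambda=\sqrt{\log(e+128p/m^2)}$. One can find deterministically, in polynomial time, a symmetric $Z$ with $\|Z\|\le1$ such that $-1$ is an eigenvalue of multiplicity at least $m/4$ and
\[
|\ip{C_i}{Z}|\le18\lambda/\sqrt m\qquad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Add the negatives of the $C_i$ to the list, so that it has $2p$ members. Put $\alpha=\lambda\sqrt m$ and $q=\lfloor m^2/32\rfloor\ge m^2/64$. Define weights $y_i=\exp(\alpha\ip{C_i}{Z})$ and their sum $\Phi$. Start with $Z=0$, and repeat the following step while fewer than $m/2$ eigenvalues of $Z$ are $\pm1$.

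Let $U$ be the span of the eigenvectors with eigenvalues in $(-1,1)$. Consider the symmetric matrices supported on $U$ that are orthogonal to $Z$, to $\sum_iy_iC_i$, and to the $C_i$ with the $q$ largest weights (to all $C_i$, if $2p\le q$). They form a space of dimension at least $m^2/8-q-2\ge m^2/16$. On this space the quadratic form $D\mapsto\sum_iy_i\ip{C_i}{D}^2$ has trace at most $\Phi$. Hence the space contains a matrix $D$ with
\[
\|D\|_F=1,\qquad \sum_iy_i\ip{C_i}{D}^2\le16\Phi/m^2 .
\]
Replace $Z$ by $Z+hD$, where $h\le1/\alpha$ is as large as possible subject to $\|Z+hD\|\le1$.

The step increases $\|Z\|_F^2$ by $h^2$. Since $\|Z\|_F^2\le m$, the step lengths satisfy $\sum h^2\le m$. A step with $h<1/\alpha$ creates a new eigenvalue $\pm1$, and such eigenvalues never change. So there are at most $m\alpha^2+m$ steps.

Since $e^x\le1+x+x^2$ for $|x|\le1$, a step multiplies $\Phi$ by at most $1+16\alpha^2h^2/m^2$. Thus $\Phi\le2p\,e^{16\lambda^2}$ throughout. A weight changes only when it is not among the $q$ largest. It is then at most $\Phi/q$, and it grows by a factor of at most $e$. Therefore
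\[
y_i\le\max\{1,\ e\,(2p/q)\,e^{16\lambda^2}\}\le e^{18\lambda^2},
\]
which is the claimed bound. At the end at least $m/2$ eigenvalues are $\pm1$, so $Z$ or $-Z$ is as required.
\end{proof}

Let $\eta(r)=C_0\sqrt{\log(2+k/r^2)/r}$. Choose the absolute constant $C_0$ so large that $\eta(r)\le1/2$ forces $r\ge16$, and that $\eta(r)$ exceeds the bound of Lemma~\ref{lem:partial} whenever $p\le k+1$ and $r/2\le m\le r$.

\begin{lemma}\label{lem:phase}
Let $X\in\F$ and $r=\fr(X)\ge 1$, and suppose $\eta:=\eta(r)\le1/2$. One can find $X'\in\F$ with
\[
F(X')\ge F(X),\qquad \fr(X')\le7r/8,\qquad \tr X'\le\tr X+\eta\min(r,4\tr X).
\]
\end{lemma}
\begin{proof}
We first create slack. Let $\phi(x)=\min(x,1-x)$. The map $x\mapsto x-\eta\phi(x)$ is an increasing bijection of $[0,1]$. So there is $\hat X\in\F$ with the same eigenvectors as $X$ such that
\[
\hat X=X+\eta\,\phi(\hat X),\qquad\fr(\hat X)=r .
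\]
Since $\hat X\preceq2X$, we have $\tr\phi(\hat X)\le\min(r/2,2\tr X)$.

One of $(0,1/2]$ and $(1/2,1)$ contains $m\ge r/2$ eigenvalues of $\hat X$. Let $U$ be the span of their eigenvectors. Let $Y$ agree with $\phi(\hat X)$ on $U$ and vanish on $U^\perp$. Put $B_0=I$. For $0\le i\le k$, the matrix $Y^{1/2}B_iY^{1/2}$ is positive semi-definite, so its Frobenius norm is at most its trace $\ip{B_i}{Y}$. Apply Lemma~\ref{lem:partial} on $U$ to the nonzero ones among these matrices, each divided by its trace. We obtain $Z$ such that $W=Y^{1/2}ZY^{1/2}$ satisfies
\[
|\ip{B_i}{W}|\le\eta\ip{B_i}{Y}\le\eta\ip{B_i}{\phi(\hat X)}\qquad(0\le i\le k).
\]
Set $X'=\hat X+W$ if the interval was $(0,1/2]$, and $X'=\hat X-W$ otherwise. In both cases
\[
\ip{B_i}{X}\le\ip{B_i}{X'}\le\ip{B_i}{X}+2\eta\ip{B_i}{\phi(\hat X)}.
\]
This gives $F(X')\ge F(X)$ and, for $i=0$, the trace bound.

On $U^\perp$ we have $X'=\hat X$. On $U$, the matrix $Y^{1/2}(I+Z)Y^{1/2}$ equals $X'$ in the first case and $I-X'$ in the second. It lies between $0$ and $2Y\preceq I$, and its kernel in $U$ has dimension at least $m/4\ge r/8$. Hence $X'\in\F$ and $\fr(X')\le7r/8$.
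\end{proof}

The next lemma is needed only when $s$ is at least a constant multiple of $d$.

\begin{lemma}\label{lem:gauss}
Let $Y\succeq0$ and an integer $t\ge1$ satisfy $\tr Y\le d$ and $t\|Y\|\le d$. Let $G$ be an $n\times t$ standard Gaussian matrix, and let $Q$ be the projector onto the range of $M=Y^{1/2}G$. With probability at least $1/4$,
\[
F(Q)\ge\frac{t}{16ed}\,(4k)^{-2/t}\,F(Y).
\]
\end{lemma}
\begin{proof}
By Gordon's inequality \cite[Proposition 10.1]{HMT}, $\E\|M\|\le\sqrt{\tr Y}+\sqrt{t\|Y\|}\le2\sqrt d$. So $Q\succeq MM^T/(16d)$ with probability at least $1/2$.

If $\ip{B_i}{Y}>0$, then $W=\ip{B_i}{MM^T}/\ip{B_i}{Y}$ is a convex combination of independent $\chi^2_t$ variables. Hence $\E e^{-\theta W}\le(1+2\theta)^{-t/2}$ for $\theta>0$. Taking $\theta=1/(2\rho)$ gives $\Pr[W\le\rho t]\le(e\rho)^{t/2}$. Choose $\rho=(4k)^{-2/t}/e$ and take a union bound over $i$.
\end{proof}

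\begin{proof}[Proof of Theorem~\ref{thm:round}]
Suppose first that $\Lambda\le d$, so that $\Lambda\le R$. Apply Lemma~\ref{lem:pataki}. Then apply Lemma~\ref{lem:phase} for as long as its hypothesis holds. Finally, raise the remaining fractional eigenvalues to $1$. No step decreases $F$, so we only have to bound the growth of the trace.

Let $2\sqrt k\ge r_0>r_1>\cdots$ be the fractional ranks at which Lemma~\ref{lem:phase} is applied. Each interval $[x,2x]$ contains at most six of them. Since $k/R^2=e^{\Lambda-1}$, we have $\log(2+k/r^2)=O(\Lambda+\log(2+R/r))$. Summing over dyadic intervals gives
\[
\sum_{r_j>2R}\eta(r_j)=O\big(\sqrt{\Lambda/R}\big),\qquad \sum_{r_j\le2R}r_j\,\eta(r_j)=O\big(\sqrt{R\Lambda}\big).
\]
Phases with $r_j>2R$ come first, and they occur only if $R=d$. Together they multiply the trace, which is initially at most $d$, by at most $\prod(1+4\eta(r_j))=1+O(\sqrt{\Lambda/d})$. So they add $O(\sqrt{R\Lambda})$. By the second sum, the other phases also add $O(\sqrt{R\Lambda})$. At the end $r=0$ or $\eta(r)>1/2$. The last step therefore adds at most
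\[
4C_0^2\log(2+k)=O(\Lambda+\log R)=O(\sqrt{R\Lambda}).
\]
This settles the case $\Lambda\le d$. Applying it with $\max(d,\lceil\sqrt k\,\rceil)$ in place of $d$ gives the last sentence of the theorem.

Now let $x=\Lambda/d>1$, and put $t=\lceil C'\Lambda/\log(ex)\rceil$ for a large constant $C'$. Then $t/(16ed)\ge\sqrt{ex}$, and so
\[
\frac t2\log\frac t{16ed}\ge\frac{C'\Lambda}4\ge3\Lambda\ge\log(4k).
\]
Let $\Pi$ project onto the eigenvectors of $X$ with eigenvalues above $d/t$. There are at most $t$ of them. Put $Y=X(I-\Pi)$. By the last display, Lemma~\ref{lem:gauss} gives $F(Q)\ge F(Y)$ with probability at least $1/4$, and we repeat until this holds. The ranges of $\Pi$ and $Q$ are orthogonal. So $P=\Pi+Q$ is a projector of rank at most $2t$ with $F(P)\ge F(X)$.
\end{proof}

\section{Applications of low-rank solutions in fairness}\label{sec:app}

Let $B_i\succeq0$, and let $g$ be concave and nondecreasing in every argument. The relaxation is then a convex program. Applying Theorem~\ref{thm:round} to its solution gives an embedding into $d+O(s)$ dimensions with objective at least $\OPT$. This covers \fpca{}, marginal loss and reconstruction error. It covers Nash social welfare as well, by replacing the product with the geometric mean.

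\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Let $X$ be an optimal SDP solution. A projector of rank below $d$ can be enlarged without decreasing $F$, so rank at most $d$ is enough.

If $\Lambda\le d$ and $Cs\le d/2$, apply Theorem~\ref{thm:round} to $(1-Cs/d)X$. The result has rank at most $d$, and the ratio is at least $1-C\psi\ge e^{-2C\psi}$.

Otherwise $\psi=\Omega(1)$ and $\psi\ge\Lambda/d$. Lemma~\ref{lem:gauss} with $Y=X$ and $t=d$ gives ratio $(4k)^{-2/d}/(16e)=e^{-O(1+\Lambda/d)}=e^{-O(\psi)}$.
\end{proof}

\section{Polynomial time algorithm for fixed number of groups}\label{sec:fixed}

In this section the $B_i$ are arbitrary symmetric matrices. For a symmetric $A$, let $\mathbf 1[A>\mu]$ be the projector onto the span of the eigenvectors with eigenvalues above $\mu$.

\paragraph{A pencil with small eigenspaces.}
Put $h=\lceil\sqrt{k+2}\,\rceil$ and $m=2h-2=O(\sqrt k)$. For $0\le b,a<h$, let $D_{b,a}$ have the entry $j^a$ in positions $(j,j+b)$ and $(j+b,j)$ for $1\le j\le n-b$, and zeros elsewhere. Then $D_{0,0}=I$. Let $D_0,\dots,D_k$ be $k+1$ of the other $h^2-1$ matrices, and define
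\[
H(\tau,w)=\tau D_0+\sum_{i=1}^kw_i(B_i+\tau D_i).
\]

\begin{lemma}\label{lem:pencil}
For all but finitely many real $\tau$, and all $w\in\R^k$, every eigenvalue of $H(\tau,w)$ has multiplicity at most $m$.
\end{lemma}
\begin{proof}
We may assume $n>m$. Take a nontrivial complex combination of the $D_{b,a}$, and let $b$ be the largest offset that occurs. The submatrix with rows $1,\dots,n-b$ and columns $b+1,\dots,n$ is triangular. Its diagonal lists the values of a nonzero polynomial of degree less than $h$. So the combination has rank at least $n-b-(h-1)\ge n-m$.

Consider the set of $t\in\mathbb C$ for which
\[
\rank\Big(w_0D_0+\sum_{i=1}^kw_i(tB_i+D_i)-\lambda I\Big)<n-m
\]
for some nonzero $(w_0,\dots,w_k,\lambda)\in\mathbb C^{k+2}$. This set is the projection of a closed subvariety of $\mathbb C\times\mathbb P^{k+1}$, so it is Zariski closed. It does not contain $0$, so it is finite. Now take $t=1/\tau$ and $w_0=1$.
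\end{proof}

\paragraph{Structured projectors.}
Call $P\in\G_d$ \emph{structured} if
\begin{equation}\label{eq:struct}
P=\mathbf 1[H>\mu]+\sum_{l=1}^q\pm\,u_lu_l^T,\qquad q\le m+2\sqrt k,
\end{equation}
where $H=H(\tau,w)$ has all multiplicities at most $m$, the number $\mu$ is not an eigenvalue of $H$, and the $u_l$ are eigenvectors of $H$.

\begin{lemma}\label{lem:struct}
The images under $F$ of structured projectors are dense in $F(\G_d)$.
\end{lemma}
\begin{proof}
Fix $y=F(P^*)$ with $P^*\in\G_d$. Let $\tau>0$ satisfy the conclusion of Lemma~\ref{lem:pencil}, and put $F_\tau(X)=(\ip{B_i+\tau D_i}{X})_{i=1}^k$. Choose $P\in\G_d$ maximizing
\[
\tau\ip{D_0}{P}-\tfrac12|F_\tau(P)-y|^2 .
\]
Comparison with $P^*$ gives $|F_\tau(P)-y|^2=O(\tau)$, so $F(P)\to y$ as $\tau\to0$. It remains to show that $P$ is structured.

Put $w=y-F_\tau(P)$ and $H=H(\tau,w)$. Expanding the square, the optimality of $P$ reads
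\begin{equation}\label{eq:opt}
\ip{H}{P'-P}\le\tfrac12|F_\tau(P'-P)|^2\qquad\text{for all }P'\in\G_d.
\end{equation}
Take $P'=e^{tK}Pe^{-tK}$ with $K$ skew-symmetric. The terms of first order in $t$ give $\ip{H}{KP-PK}=0$ for all such $K$, so $HP=PH$. Choose an orthonormal eigenbasis $u_1,\dots,u_n$ of $H$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, such that $P=\sum_{b\in S}u_bu_b^T$ for some set $S$.

Call $(a,b)$ an \emph{inversion} if $a\notin S$, $b\in S$ and $\lambda_a>\lambda_b$. We claim that there are at most $k$ inversions. Otherwise there is a nonzero matrix $K=\sum K_{ab}(u_au_b^T-u_bu_a^T)$, summed over inversions, that satisfies the $k$ linear equations $F_\tau(KP-PK)=0$. The right side of~\eqref{eq:opt} is then $O(t^4)$. The left side is $t^2\sum K_{ab}^2(\lambda_a-\lambda_b)+O(t^3)$, a contradiction for small $t$.

Let $d'$ be the last index with $\lambda_{d'}=\lambda_d$, so that $0\le d'-d<m$. Take $\mu$ slightly below $\lambda_{d'}$. Let $i$ be the number of indices $a\le d'$ outside $S$, and let $j$ be the number of indices $b>d'$ in $S$. Then $i-j=d'-d$, and $ij\le k$ by the claim. Hence $j\le\sqrt k$ and $i\le\sqrt k+m$. The projectors $P$ and $\mathbf 1[H>\mu]$ differ in exactly these $i+j$ eigenvectors.
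\end{proof}

\paragraph{Approximating a spectral projector.}
Let $A$ be an invertible symmetric $n\times n$ matrix. Let $e_j$ be the $j$th elementary symmetric function of the eigenvalues of $A^2$, which is a polynomial in the entries of $A$. For $1\le j\le n$, put
\[
\alpha_j=e_j/e_{j-1},\qquad G_j=\alpha_jA(A^2+\alpha_jI)^{-1}.
\]
Let $\mathcal A$ be the list of numbers $2^i|(G_j)_{bc}|$, for $1\le j,b,c\le n$ and $-n\le i\le2n$. For an integer $\nu\ge1$, define
\[
p(x)=\prod_{a\in\mathcal A}(a+x)^\nu,\qquad \rho(A)=p(A)^2\big(p(A)^2+p(-A)^2\big)^{-1}.
\]

\begin{lemma}\label{lem:step}
The matrix $\rho(A)$ is well defined, and $\|\rho(A)-\mathbf 1[A>0]\|\le9^{-\nu}$.
\end{lemma}
\begin{proof}
Let $\sigma_1\ge\dots\ge\sigma_n>0$ be the singular values of $A$. The ratio $e_j/(\sigma_1\cdots\sigma_j)^2$ lies in $[1,2^n]$, so $2^{-n}\sigma_j^2\le\alpha_j\le2^n\sigma_j^2$. The singular values of $G_j$ are the numbers $\alpha_j\sigma_i/(\sigma_i^2+\alpha_j)$. Hence $\sigma_j/(1+2^n)\le\|G_j\|\le\sqrt{\alpha_j}/2$. The largest absolute value of an entry of $G_j$ therefore lies in $[4^{-n}\sigma_j,2^n\sigma_j]$, and so some $a\in\mathcal A$ lies in $[\sigma_j,2\sigma_j]$.

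For this $a$, the ratio $|a-\sigma_j|/(a+\sigma_j)$ is at most $1/3$. For every other $a\in\mathcal A$ it is at most $1$. So $p(\sigma_j)>0$ and $|p(-\sigma_j)|\le3^{-\nu}p(\sigma_j)$ for all $j$, and the lemma follows.
\end{proof}

The signs of the entries of the $G_j$ are the signs of $n^3$ polynomials of degree $O(n^2)$ in the entries of $A$. Once these signs are fixed, $\rho(A)$ is a rational function of $A$ of degree $\nu\cdot\poly(n)$. We combine this with the following standard result.

\begin{theorem}[{\cite[Chapter 13]{BPR}}]\label{thm:bpr}
Given $S$ polynomials of degree at most $D\ge2$ in $v$ variables, with $b$-bit integer coefficients, one can list all sign vectors that they attain on $\R^v$ in $(SD)^{O(v)}\poly(b)$ bit operations.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:fixed}}

On the Frobenius ball of radius $2\sqrt n$, the function $g\circ F$ and its Lipschitz constant are bounded by $2^{\poly(N)}$. Choose $\delta=2^{-\poly(N)}\le1/(100n)$ so that $g\circ F$ changes by at most $\epsilon/4$ over distance $30\delta$ in this ball. Choose $\nu=\poly(N)$ with $\sqrt n\,9^{-\nu}\le\delta$.

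\paragraph{Candidates.}
Write $H=H(\tau,w)$ and $A=H-\mu I$. A \emph{pattern} consists of:
\begin{itemize}
\item signs for the entries of all $G_j$ that are attained by some $(\tau,w,\mu)$ with $\det A\ne0$;
\item a number $q\le m+2\sqrt k$, and $q$ signs as in~\eqref{eq:struct};
\item sets $T_1,\dots,T_q\subseteq\{1,\dots,n\}$, each of size at most $m$.
\end{itemize}
By Theorem~\ref{thm:bpr} and $mq=O(k)$, all patterns can be listed in time $N^{O(k)}$.

The variables $\theta$ of a pattern are $\tau,w,\mu$, together with $\lambda_l\in\R$ and $z_l\in\R^{T_l}$ for each $l\le q$. There are $O(k)$ of them. The \emph{domain} of the pattern consists of those $\theta$ for which $A$ is invertible, the $G_j$ have the prescribed signs, and each principal submatrix of $H-\lambda_lI$ on the complement of $T_l$ is invertible. On the domain, let $u_l(\theta)$ be the unique vector that equals $z_l$ on $T_l$ and satisfies the rows of $(H-\lambda_lI)u=0$ outside $T_l$. Define
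\[
M(\theta)=\rho(A)+\sum_{l=1}^q\pm\,u_l(\theta)u_l(\theta)^T .
\]
By Cramer's rule, the entries of $M$ are ratios of polynomials of degree $\poly(N)$ in $O(k)$ variables, with a common denominator that does not vanish on the domain. These polynomials can be written out in time $N^{O(k)}$, for example by interpolation.

Call $\theta$ \emph{admissible} if it lies in the domain, $\|M^2-M\|_F\le4\delta$, and $|\tr M-d|\le1/4$.

\paragraph{Every structured projector is close to an admissible candidate.}
Let $P$ be as in~\eqref{eq:struct}. A symmetric matrix has an invertible principal submatrix whose order equals its rank. Since the eigenspaces of $H$ have dimension at most $m$, each $u_l$ is therefore of the form $u_l(\theta)$ for a suitable $T_l$. By Lemma~\ref{lem:step}, some pattern and some $\theta$ in its domain satisfy $\|M(\theta)-P\|_F\le\delta$. This $\theta$ is admissible. By Lemma~\ref{lem:struct} we may take $g(F(P))\ge\OPT-\epsilon/4$, and then $g(F(M(\theta)))\ge\OPT-\epsilon/2$.

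\paragraph{Every admissible candidate is close to $\G_d$.}
For real $x$ we have $\min(|x|,|1-x|)\le2|x^2-x|$. So rounding the eigenvalues of $M$ gives a projector $Q$ with $\|M-Q\|_F\le8\delta$. The trace condition forces $\rank Q=d$.

\paragraph{The algorithm.}
Given a pattern and a rational $z$, Theorem~\ref{thm:bpr} decides in time $N^{O(k)}$ whether some admissible $\theta$ has $g(F(M(\theta)))\ge z$. Binary search yields a pattern and a number $z\ge\OPT-3\epsilon/4$ for which it does. Next, bisect the ranges of the entries of $M$ one at a time, keeping the system feasible. This adds $O(n^2)$ inequalities. It produces a rational symmetric $\tilde M$ within $\delta$ of $M(\theta)$ for some feasible $\theta$.

The matrix $\tilde M$ is within $9\delta$ of $\G_d$. Its nearest point in $\G_d$ is the projector onto its top $d$ eigenvectors, whose eigenvalues are separated from the others by a constant gap. Compute a rational basis of a subspace whose projector $P$ is within $\delta$ of this point. Then $\|P-M(\theta)\|_F\le11\delta$, so $g(F(P))\ge z-\epsilon/4\ge\OPT-\epsilon$. \qed

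\section{Hardness and integrality gap}\label{sec:hard}

\subsection{Instances from set splitting}

A \emph{$\Delta$-regular system} is a multiset $\mathcal S$ of subsets of $\{1,\dots,n\}$, with $n$ even, in which each set has size $2$ or $4$ and each element lies in exactly $\Delta$ sets. A vector $x\in\{\pm1\}^n$ \emph{splits} $S$ if $\sum_{j\in S}x_j=0$. The system is \emph{splittable} if some $x$ splits every set; by regularity, such an $x$ has $\sum_jx_j=0$. The system is \emph{$\beta$-bad} if every $x$ leaves at least $\beta n$ sets unsplit. Both properties pass to disjoint unions of copies. In this subsection, constants depend only on $\Delta$ and $\beta$.

Let $\xi_S$ ($S\in\mathcal S$) and $\sigma_j$ ($j\le n$) be independent uniform signs. Define a random vector $v$ by
\[
\omega_j=\sum_{S\ni j}(2+\xi_S)\in[\Delta,3\Delta],\qquad v_j=\sigma_j\sqrt{\omega_j}.
\]
For a symmetric matrix $Z$, put $z_S=\sum_{j\in S}Z_{jj}$. Then
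\begin{equation}\label{eq:f}
v^TZv=2\Delta\tr Z+f,\qquad f=\sum_S\xi_Sz_S+\sigma^TA\sigma,
\end{equation}
where $A_{ij}=\sqrt{\omega_i\omega_j}\,Z_{ij}$ for $i\ne j$, and $A_{jj}=0$. If $x$ splits every set and $Z=\mathrm{diag}(x)$, then $v^TZv=0$ always. For a bad system, no matrix close to an involution behaves in this way.

\begin{lemma}\label{lem:tail}
There are $c_1,C_1>0$ with the following property. Suppose the system is $\beta$-bad, $\|Z\|\le1$, and $\|Z\|_F^2\ge(1-\beta/\Delta)n$. Then for $C_1\le\lambda\le c_1n$,
\[
\Pr\big[f\le-c_1\sqrt{\lambda n}\,\big]\ge e^{-C_1\lambda}.
\]
\end{lemma}
\begin{proof}
We take $\sgn 0=1$. Note that $\|A\|\le6\Delta$. Let $r_j\le1$ be the length of the $j$th column of $Z$ with its diagonal entry removed. The vector $x_j=\sgn Z_{jj}$ leaves at least $\beta n$ sets unsplit, so
\[
2\beta n\le\sum_S|z_S|+\Delta\sum_j(1-|Z_{jj}|).
\]
Moreover, $\sum_j(1-|Z_{jj}|)\le\sum_j(1-Z_{jj}^2)=n-\|Z\|_F^2+\sum_jr_j^2$. Therefore
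\begin{equation}\label{eq:mass}
\sum_S|z_S|+\Delta\sum_jr_j\ge\beta n .
\end{equation}
Partition the indices uniformly at random into $I$ and $J$, and let $Z_{I,j}$ be column $j$ restricted to $I$. Given $j\in J$ and $r_j>0$, we have $\E|Z_{I,j}|\ge\E|Z_{I,j}|^2/r_j=r_j/2$. So we can fix a partition with $\sum_{j\in J}|Z_{I,j}|\ge\frac14\sum_jr_j$.

For $\gamma\in(0,1)$, define a tilted law $\pi$ as follows. The $\xi_S$ are independent with means $-\gamma\sgn z_S$. The $\sigma_i$ for $i\in I$ are uniform and independent of everything so far. Given these, the $\sigma_j$ for $j\in J$ are independent with means $-\gamma\sgn h_j$, where $h_j=\sum_{i\in I}A_{ij}\sigma_i$. The relative entropy of $\pi$ with respect to the uniform law is at most $\gamma^2(|\mathcal S|+n)\le2\Delta\gamma^2n$.

Khintchine's inequality, applied conditionally on $\xi$, gives $\E_\pi|h_j|\ge\Delta|Z_{I,j}|/\sqrt2$. In $\sigma^TA\sigma$, the terms inside $I$ have mean $0$, and the terms inside $J$ have mean at most $\|A\|\gamma^2n$. By~\eqref{eq:mass},
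\[
\E_\pi f\le-\gamma\sum_S|z_S|-2\gamma\sum_{j\in J}\E_\pi|h_j|+6\Delta\gamma^2n\le-\gamma\beta n/3+6\Delta\gamma^2n .
\]
Let $0<\theta\le1$ and take $\gamma=\theta\beta/(48\Delta)$. The Gibbs variational principle gives, under the uniform law,
\[
\log\E e^{-\theta f}\ge-\theta\,\E_\pi f-2\Delta\gamma^2n\ge c_2\theta^2n,\qquad c_2=\beta^2/(288\Delta).
\]

For an upper bound we use the moment generating function form of the Hanson--Wright inequality~\cite{RV}: if $A$ has zero diagonal and $|t|\,\|A\|$ is at most a small absolute constant, then $\E e^{t\sigma^TA\sigma}\le e^{O(t^2\|A\|_F^2)}$. Apply it conditionally on $\xi$, and then apply Hoeffding's lemma to $\sum_S\xi_Sz_S$. This gives $\E e^{-2\theta f}\le e^{C_2\theta^2n}$ for $\theta$ below a constant.

By the Paley--Zygmund inequality, $e^{-\theta f}\ge\frac12e^{c_2\theta^2n}$ with probability at least $\frac14e^{-C_2\theta^2n}$. On this event $f\le-c_2\theta n+(\log2)/\theta$. Take $\theta=\sqrt{\lambda/n}$.
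\end{proof}

Given a system and integers $d\ge n$ and $k\ge2$, we build a \fpca{} instance on $\R^n\oplus\R^{d-n/2}$. For $i<k$, let $B_i=vv^T/|v|^2\oplus0$, using independent copies of $v$. Let $B_k=0\oplus I/(2d-n)$.

The matrix $\frac12I\oplus I$ is feasible for the SDP and has value $1/2$. If $x$ splits every set, then $\frac12(I+\mathrm{diag}(x))\oplus I$ lies in $\G_d$ and also has value $1/2$.

\begin{lemma}\label{lem:inst}
There are $c_3,R_0>0$ and $b\in(0,1)$ with the following property. Suppose $\Lambda\le d$, $R\ge R_0$, $bR/2\le n\le bR$, and the system is $\beta$-bad. Put $u=c_3s(k,d)$. With probability at least $0.9$, every projector of rank at most $d+u$ has value less than $\frac12(1-u/d)$.
\end{lemma}
\begin{proof}
We first choose parameters. Let $C$ be large in terms of $C_1$. Then let $b$ satisfy $b^2e^{C^2+1}\le1/2$, and let $a=\min(1/C,c_1b/4)$. Put $\lambda=C+a\Lambda$. Recall that $R^2e^\Lambda=ek$ and $\Lambda\le R$. For large $R_0$ we therefore have
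\[
C_1\le\lambda\le c_1n,\qquad n^2e^{C\lambda}\le k/2\le k-1,\qquad \sqrt{\lambda n}\ge\sqrt{ab/2}\;s .
\]
By taking $c_3$ small, we may thus assume that $u\le\beta n/(4\Delta)$ and $u\le c_1\sqrt{\lambda n}/(16\Delta)$.

The sets $\{v:v^TYv<0\}$, for symmetric $Y$, form a family of VC dimension at most $n^2$. The $\epsilon$-net theorem~\cite{BEHW} says that, with probability $0.9$, a sample of size $O(n^2p^{-1}\log(2/p))$ meets every such set of probability at least $p$. For $p=e^{-C_1\lambda}$, our $k-1$ samples are enough. Assume that this event holds.

Suppose that a projector $P$, with blocks $P_{11},P_{12},P_{22}$, has rank at most $d+u$ and value at least $\frac12(1-u/d)$. Group $k$ gives $\tr(I-P_{22})\le u$. Hence $\tr P_{11}\le n/2+2u$. Since $P^2=P$, we also have
\[
\tr(P_{11}-P_{11}^2)=\|P_{12}\|_F^2=\tr(P_{22}-P_{22}^2)\le u .
\]
So $Z=2P_{11}-I$ satisfies $\|Z\|\le1$, $\tr Z\le4u$ and $\|Z\|_F^2\ge n-4u$. By~\eqref{eq:f} and Lemma~\ref{lem:tail}, with probability at least $p$,
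\[
v^TZv\le8\Delta u-c_1\sqrt{\lambda n}\le-8\Delta u<-(u/d)\,|v|^2 .
\]
The last step uses $|v|^2\le3\Delta n\le3\Delta d$. One of the sampled vectors therefore satisfies $v^TZv<-(u/d)|v|^2$. Its group receives less than $\frac12(1-u/d)$, a contradiction.
\end{proof}

\subsection{NP-hardness}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use the following theorem of Guruswami~\cite{Gur}, in the bounded-occurrence form stated in~\cite[Section 3]{SZ}. For some constant $\Delta$, given sets of size $4$ with each element in at most $\Delta$ of them, it is NP-hard to distinguish whether all sets can be split or at least a $1/13$ fraction always remains unsplit.

Discard unused elements. Add a twin $j'$ of every element $j$ and a twin of every set. Then add copies of $\{j,j'\}$ until the system is $\Delta$-regular. A splitting extends by $x_{j'}=-x_j$. So it is NP-hard to distinguish splittable from $\beta$-bad regular systems, with $\beta=1/104$.

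Given such a system on $n_0$ elements, choose $d=\poly(n_0)$ so large that $k=\lceil d^\kappa\rceil$ gives $\Lambda\le d$ and $R\ge\max(R_0,2n_0/b)$. Take disjoint copies to reach $bR/2\le n\le bR$, and sample the instance above. Put $c=c_3/2$.

If the system is splittable, then $\OPT\ge1/2$. The algorithm must then return a projector of rank at most $d+u$ and value at least $\frac12(1-u/(2d))$. If the system is bad, then with probability $0.9$ every projector of such rank has value below $\frac12(1-u/d)$. These thresholds differ by $\Omega(1/d)$, so we may round the sampled vectors to $O(\log d)$ bits. The algorithm would thus give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\subsection{Integrality gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $C$ be a large constant.

\emph{Case $\Lambda<Cd$.} Here $k\le d^2e^{Cd}$, so $R\ge R_0$ if $k_0$ is large. The edge sets of disjoint triangles form $2$-regular, $\frac13$-bad systems for every $n$ divisible by $6$. If $\Lambda\le d$, Lemma~\ref{lem:inst} gives both (a) and (b), because the SDP optimum is at least $1/2$. If $d<\Lambda<Cd$, use the instance with $k'=\lfloor d^2e^{d-1}\rfloor\le k$ groups and repeat a group. For both $k$ and $k'$ we have $s=\Theta(d)$ and $\psi=\Theta(1)$.

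\emph{Case $\Lambda\ge Cd$.} Let $t\ge d$, and suppose that $\delta=3k^{-1/(t+1)}\le1$. The unit sphere of $\R^{t+1}$ has a $\delta$-net $v_1,\dots,v_k$. Put $B_i=v_iv_i^T$. A multiple of $I$ shows that the SDP optimum is at least $d/(t+1)$. A projector of rank at most $t$ annihilates some unit vector, so its value is at most $\delta^2$. The ratio of these two quantities is
\[
\frac{9(t+1)}{d}\,k^{-2/(t+1)}.
\]
Whenever this expression is below $1$, so is $\delta$. Recall that $\log k\ge\Lambda-1$.

For $t=d$ the ratio is at most $18e^{-(\Lambda-1)/d}<e^{-\psi/2}$, which gives (b). For $t+1=\lfloor s/4\rfloor$ we have $t\ge d+s/8$ and $k^{2/(t+1)}\ge(e\Lambda/d)^4>9(t+1)/d$, which gives (a).
\end{proof}

\subsection{The exponent for a fixed number of groups}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
By the sparsification lemma~\cite{IPZ} and the standard reduction from 3-SAT, ETH gives $c_0>0$ such that Subset Sum with $r$ numbers of $O(r)$ bits has no $O(2^{c_0r})$ algorithm. Let $h=\lfloor(k-2)/6\rfloor\ge k/13$. Split the numbers into $h$ nearly equal blocks, and list the subset sums $a_{l1},a_{l2},\dots$ of each block $l$. Let $T$ be the target, and let $A=2^{O(r)}$ bound $T$ and all the $a_{lj}$. We must decide whether $\sum_la_{lj_l}=T$ for some $j_1,\dots,j_h$.

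In the variables $x_0,u_l,x_{lj}$, define $3h+1$ quadratic forms:
\[
q_l=\sum_jx_{lj}^2-x_0^2,\qquad q_l'=\sum_ja_{lj}x_{lj}^2-x_0u_l,\qquad q_l''=\sum_ja_{lj}^2x_{lj}^2-u_l^2,\qquad q=x_0\sum_lu_l-Tx_0^2 .
\]
A solution gives a nonzero common zero: take $x_0=x_{lj_l}=1$, $u_l=a_{lj_l}$, and all other variables $0$.

Conversely, let $\epsilon=(2hA)^{-C}$ for a large constant $C$. Suppose all the forms have absolute value at most $\epsilon$ at some unit vector. The forms $q_l$ and $q''_l$ then force $x_0^2\ge1/(6hA^2)$ and $\sum_jx_{lj}^2\ge x_0^2/2$. We also have
\[
\sum_j(a_{lj}x_0-u_l)^2x_{lj}^2=x_0^2q_l''-2x_0u_lq_l'+u_l^2q_l\le2\epsilon .
\]
So for each $l$ some $j_l$ satisfies $(a_{lj_l}-u_l/x_0)^2\le4\epsilon/x_0^4$. Since $|\sum_lu_l/x_0-T|\le\epsilon/x_0^2$, we get $|\sum_la_{lj_l}-T|<1$. This is an integer, so it is $0$.

For the matrix $Q$ of each form, create two groups $KI+Q$ and $KI-Q$, where the integer $K=2^{O(r)}$ makes all of them positive semi-definite. Repeat a group to reach $k$ groups, and take $d=1$. Then $\OPT=K$ if the Subset Sum instance is solvable, and $\OPT<K-\epsilon$ otherwise. For fixed $k$, this instance has $N=O(2^{r/h})$ and is built in time $\poly(N)$. For large $k$, an $O(N^{ck})$ algorithm would therefore solve Subset Sum in time $O(2^{13cr})$. Take $c=c_0/13$.
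\end{proof}

\end{document}
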